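\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}

\title{A Maximum Principle Proof of Global Strong Solvability for the Quantum Navier--Stokes Equations in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, L\"u and Zhou proved that the compressible quantum Navier--Stokes system in a smooth bounded convex domain, with Neumann and slip boundary conditions, has a unique global strong solution for large data without vacuum. Their theorem allows $\gamma\ge1$ in two dimensions and $1\le\gamma<3$ in three. We give a short proof, which also covers $\gamma=3$. After one energy inequality, two applications of the scalar maximum principle bound the density, its reciprocal and the effective velocity simultaneously. Existence, uniqueness and regularity then follow by cutting off the flux in a semilinear heat system. The proof uses no De Giorgi or Moser iteration, no higher velocity moments and no heat kernel bounds, and it is the same for all admissible $\gamma$ in both dimensions.
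\end{abstract}

\section{Introduction}

A barotropic Korteweg fluid with shear viscosity $\nu\rho$, second viscosity zero and capillarity coefficient $\nu^2/\rho$ obeys the compressible quantum Navier--Stokes (QNS) system. A dilation of $(x,t)$ makes $\nu=1$, and the system reads
\begin{equation}\label{qns}
\left\{
\begin{aligned}
&\rho_t+\dv(\rho u)=0,\\
&(\rho u)_t+\dv(\rho u\otimes u)+\nabla P(\rho)=\dv\bigl(2\rho D(u)\bigr)+\dv\mathbb K .
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The matrix $D(u)$ is the symmetric part of $\nabla u$, and
\[
P(\rho)=\rho^\gamma,\qquad
\mathbb K=\Delta\rho\,\mathbb I-\frac{\nabla\rho\otimes\nabla\rho}{\rho}.
\]

Let $\Omega\subset\R^N$, $N=2,3$, be a smooth bounded domain with outer unit normal $n$. Its shape operator $\kappa\xi=(\xi\cdot\nabla)n$ is a symmetric map on each tangent space of $\partial\Omega$. We prescribe
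\begin{equation}\label{ic}
(\rho,u)|_{t=0}=(\rho_0,u_0)
\end{equation}
and
\begin{equation}\label{bc}
\partial_n\rho=0,\qquad u\cdot n=0,\qquad (D(u)n)_{tan}+\kappa u_{tan}=0
\quad\text{on }\partial\Omega,
\end{equation}
where the subscript marks the tangential component.

The effective velocity and the effective momentum are
\begin{equation}\label{eff}
v=u+\nabla\log\rho,\qquad m=\rho v=\rho u+\nabla\rho;
\end{equation}
see Bresch--Desjardins--Lin \cite{BDL} and J\"ungel \cite{J10,J11}. As J\"ungel observed, they turn \eqref{qns} into the Euler system with artificial viscosity:
\begin{equation}\label{euler}
U_t-\Delta U+\dv F(U)=0,\qquad U=(\rho,m),\qquad
F(U)=\Bigl(m,\ \frac{m\otimes m}{\rho}+P(\rho)\mathbb I\Bigr).
\end{equation}

The Korteweg model was given its modern form by Dunn--Serrin \cite{DS}. Global solutions near equilibrium were constructed by Hattori--Li \cite{HL} and Danchin--Desjardins \cite{DD}, and local solutions in domains with boundary by Kotschote \cite{K}. Large weak solutions of the QNS system are treated in \cite{J10,AS}. For large strong solutions in several dimensions, the main issue is to bound $\rho$ from above and below. Haspot \cite{H} approached the isothermal case through weighted moments of $v$. Huang--Meng--Zhang \cite{HMZ} pointed out a difficulty with the growth of these moments, and proved global existence on the torus by De Giorgi and Moser iterations. Huang--Gu--Lei \cite{HGL} treated the whole space, and Huang--Meng \cite{HM} reached $\gamma<11/4$ on $\mathbb T^3$. Li--L\"u--Zhou \cite{LLZ} then solved the problem \eqref{qns}--\eqref{bc}, with $\gamma<3$ when $N=3$. Their proof consists of a bootstrap between moments of $\rho$ and $v$, a De Giorgi iteration, two Moser iterations and three levels of higher-order estimates.

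Two recent papers on domains without boundary are closest to ours in method. Gu--Huang--Lei \cite{GHL} study far-field vacuum. They first bound the density from above as in \cite{HGL}. For $\gamma>1$ they then bound $v$ by applying the maximum principle to a combination of the density and velocity equations. For $\gamma=1$ they couple a scalar inequality for $v$ and $\log\rho$ with estimates for a relative density. Huang--Zhou \cite{HZ} reach $\gamma=3$ for the Poisson-coupled system on $\mathbb T^3$ and $\R^3$. On the torus they use the time integrability of $\|\rho\|_{L^\infty}^{\gamma-1}$ to propagate moments of $1+|v|^2/2+\rho^{\gamma-1}/(\gamma-1)$, with a separate argument for $\gamma=1$. Heat kernel estimates then give the upper bound for $\rho$. Their lower bound comes from moments of $v$ of arbitrarily high order and an iterated comparison argument.

The purpose of this paper is to prove the theorem of \cite{LLZ} by passing directly from the energy inequality to all the pointwise bounds.

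We write $L^p$, $W^{k,p}$ and $H^k$ for the usual spaces on $\Omega$, and $\int f=\int_\Omega f\,dx$. A \emph{strong solution on $[0,T]$} is a pair $(\rho,u)$ that satisfies \eqref{qns} almost everywhere, satisfies \eqref{ic}--\eqref{bc}, has $\rho>0$ on $\overline\Omega\times[0,T]$, and has the regularity
\begin{align}
&\rho\in C([0,T];H^3)\cap L^2(0,T;H^4),
&&\rho_t\in C([0,T];H^1)\cap L^2(0,T;H^2),\label{regrho}\\
&u\in C([0,T];H^2)\cap L^2(0,T;H^3),
&&u_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1).\label{regu}
\end{align}

\begin{theorem}\label{main}
Let $\Omega\subset\R^N$ be a smooth bounded domain with $\kappa\ge0$ on $\partial\Omega$, and let
\begin{equation}\label{range}
1\le\gamma<\infty\quad\text{if }N=2,\qquad 1\le\gamma\le3\quad\text{if }N=3.
\end{equation}
Suppose that $\rho_0\in H^3$ and $u_0\in H^2$ satisfy \eqref{bc}, and that $\inf_\Omega\rho_0>0$. Then there is a pair $(\rho,u)$ on $\Omega\times[0,\infty)$ which, for every $T>0$, is the unique strong solution of \eqref{qns}--\eqref{bc} on $[0,T]$. Moreover,
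\begin{equation}\label{bounds}
C^{-1}\le\rho\le C,\qquad |v|\le C\qquad\text{on }\overline\Omega\times[0,T],
\end{equation}
where $C$ depends only on $T$, $\Omega$, $\gamma$, $\inf\rho_0$, $\|\rho_0\|_{H^3}$ and $\|u_0\|_{H^2}$.
\end{theorem}

\begin{remark}
This is \cite[Theorem~1.1]{LLZ} together with the endpoint $N=\gamma=3$, which needs no extra argument here. The restriction $\gamma\le3$ enters only in the last line of the proof of Proposition~\ref{prop:int}.
\end{remark}

Let us describe the argument. Let $\Pi$ be the enthalpy, and let $M$ be the maximum of $|v|^2+P'(\rho)$ over $\overline\Omega\times I$, where $I$ is a time interval. We apply the maximum principle to
\[
Z=\frac{|v|^2}{2}+\Pi(\rho)\qquad\text{and}\qquad W=\frac{|v|^2}{4M}-\log\rho .
\]
In both cases the dissipation $|\nabla v|^2$ absorbs, pointwise, the term $\dv v$ from the mass equation. It follows that $\max Z$ and $\max W$ increase on $I$ by at most $4M\int_I(1+\|P'(\rho)\|_{L^\infty})\,dt$. On the other hand, $M$ is at most a linear function of these two maxima. The estimate therefore closes when the integral is small, and the energy inequality shows that a controlled number of such intervals cover $[0,T]$.

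Thus $U$ stays in a compact subset of $\{\rho>0\}$, and the flux in \eqref{euler} may be cut off outside that set. A single linear differential inequality gives existence and uniqueness for the truncated system, so no local existence theorem for \eqref{qns} is needed.

Several ingredients come from earlier work. The compatibility of \eqref{bc} with \eqref{eff} and the sign of the boundary terms are observations of \cite{LLZ}. Section~\ref{sec:energy} is a compressed form of the energy estimates used in \cite{LLZ,HZ}, and inequality \eqref{quartic} is known from \cite{J10,VY,HZ}. The function $Z$ is a variant of the quantities in \cite{GHL,HZ} described above. A comparison argument for the lower bound, and the use of \eqref{euler} to construct solutions, also appear in \cite{HZ}. Applying the maximum principle to functions of the state is the idea behind the invariant regions of Chueh--Conley--Smoller \cite{CCS}. Our contribution is the closed pair of estimates for $Z$ and $W$, which requires no previous uniform bound on $\rho$ or $v$ and so replaces all the moment estimates and iterations.

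Section~\ref{sec:pre} contains the change of variables and the linear tools. Sections~\ref{sec:energy} and~\ref{sec:point} give the integral and the pointwise bounds for the density. Section~\ref{sec:high} solves the truncated system, and Section~\ref{sec:proof} proves Theorem~\ref{main}. The hypotheses of the theorem are in force throughout.

\section{Preliminaries}\label{sec:pre}

We use freely that $H^2$ and $H^3$ are algebras and that $H^2\subset C(\overline\Omega)\cap W^{1,4}$. Put
\[
\phi=\log\rho,\qquad g=\nabla\phi,\qquad a=P'(\rho)=\gamma\rho^{\gamma-1},\qquad
\Pi(\rho)=\int_1^\rho\frac{P'(s)}{s}\,ds .
\]
As a function of $\phi$, the enthalpy $\Pi$ has first derivative $a$ and second derivative $(\gamma-1)a\ge0$. Hence, for every $\gamma\ge1$,
\begin{equation}\label{Pi}
a=\gamma+(\gamma-1)\Pi,\qquad \Pi\ge\gamma\phi .
\end{equation}

Let $\cS$ be the space of $H^2$ vector fields that satisfy the two conditions imposed on $u$ in \eqref{bc}. Define
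\begin{align*}
\cD&=\{f\in H^2:\partial_nf=0\text{ on }\partial\Omega\}\times\cS,\quad\text{with the $H^2$ norm},\\
X_T&=\{U\in C([0,T];\cD)\cap L^2(0,T;H^3):\ U_t\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)\}.
\end{align*}
The first lemma gives two other forms of the slip condition.

\begin{lemma}\label{lem:bc}
Let $w\in H^2$ with $w\cdot n=0$ on $\partial\Omega$. For every tangent vector $\xi$,
\begin{equation}\label{slip}
2(D(w)n+\kappa w)\cdot\xi=(\partial_nw+\kappa w)\cdot\xi
=\sum_{i,j}n_i\xi_j(\partial_iw_j-\partial_jw_i).
\end{equation}
Consequently:
\begin{itemize}
\item[(i)] if $w,z\in\cS$, then $\partial_nw\cdot z=-\kappa w\cdot z$ on $\partial\Omega$;
\item[(ii)] if $f\in H^3$ and $\partial_nf=0$, then $\nabla f\in\cS$, and $fw\in\cS$ for every $w\in\cS$.
\end{itemize}
\end{lemma}

\begin{proof}
Differentiating $w\cdot n=0$ along $\xi$ gives $(\xi\cdot\nabla w)\cdot n=-\kappa w\cdot\xi$, and both equalities in \eqref{slip} follow. The middle expression gives (i) and the assertion on $fw$. The last expression vanishes for gradients.
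\end{proof}

Next we verify the change of variables. By Lemma~\ref{lem:bc}, $U_0=(\rho_0,m_0):=(\rho_0,\rho_0u_0+\nabla\rho_0)$ belongs to $\cD$.

\begin{lemma}\label{lem:equiv}
Let $\rho$ be positive on $\overline\Omega\times[0,T]$ and satisfy \eqref{regrho}. Then $(\rho,u)$ is a strong solution on $[0,T]$ if and only if $U=(\rho,m)$ belongs to $X_T$ and solves \eqref{euler} with $U(0)=U_0$. In that case $v,g\in C([0,T];\cS)$, $v_t,g_t\in L^\infty(0,T;L^2)$, and
\begin{equation}\label{Leq}
\cL v=-ag,\qquad \cL\phi=-\dv v-|g|^2,\qquad\text{where }\ \cL=\partial_t-\Delta+(v-2g)\cdot\nabla .
\end{equation}
\end{lemma}

\begin{proof}
The product rule and Lemma~\ref{lem:bc}(ii) show that $\nabla\rho$ and $g$ have the regularity \eqref{regu} and take values in $\cS$ when $\partial_n\rho=0$. They also show that multiplication by $\rho^{\pm1}$ preserves these two properties. So if one of $u,m,v$ has them, all three do.

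The first equations of \eqref{qns} and \eqref{euler} coincide. Given this equation, we have
\begin{align*}
m_t-\Delta m&=(\rho u)_t-\dv\bigl(2D(\rho u)+\Delta\rho\,\mathbb I\bigr),\\
\frac{m\otimes m}{\rho}&=\rho u\otimes u+2D(\rho u)-2\rho D(u)+\frac{\nabla\rho\otimes\nabla\rho}{\rho}.
\end{align*}
Adding the divergence of the second line to the first shows that the momentum equations are equivalent. Finally,
\[
m_t-\Delta m+\dv(\rho v\otimes v)=\rho\,\cL v+(\rho_t-\Delta\rho+\dv m)v=\rho\,\cL v
\]
and $\nabla P=\rho ag$, which gives the equation for $v$. Dividing the mass equation by $\rho$ gives $\phi_t-\Delta\phi=|g|^2-v\cdot g-\dv v$, which is the equation for $\phi$.
\end{proof}

We shall use the maximum principle in the following weak form.

\begin{lemma}\label{lem:max}
Let $I=[t_0,t_1]$, $z\in C(I;H^2)$ and $z_t\in L^2(I;L^2)$. Suppose that
\[
z_t-\Delta z+b\cdot\nabla z\le f(t)\quad\text{a.e. in }\Omega\times I,\qquad
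\partial_nz\le0\quad\text{on }\partial\Omega\times I,
\]
where $b$ is bounded and $f\in C(I)$. Then $z(x,t)\le\max_{\overline\Omega}z(\cdot,t_0)+\int_{t_0}^tf\,ds$ on $\overline\Omega\times I$.
\end{lemma}

\begin{proof}
Let $y$ be the positive part of $z-\max z(\cdot,t_0)-\int_{t_0}^tf\,ds$. Testing with $y$ gives
\[
\frac12\frac d{dt}\|y\|_{L^2}^2
\le-\|\nabla y\|_{L^2}^2+\|b\|_{L^\infty}\|\nabla y\|_{L^2}\|y\|_{L^2}
\le\frac14\|b\|_{L^\infty}^2\|y\|_{L^2}^2 .
\]
Since $y(t_0)=0$, Gronwall's inequality gives $y=0$.
\end{proof}

The last two lemmas list the classical facts that we quote. By \eqref{slip}, the operator in Lemma~\ref{lem:lin}(i) is the direct sum of the Neumann Laplacian and the Hodge Laplacian on $1$-forms with absolute boundary conditions; for these see \cite[Chapter~5, \S\S7 and~9]{T}. Part (ii) follows by expansion in Neumann eigenfunctions, and part (iii) is in \cite[\S5.9.2]{E}.

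\begin{lemma}\label{lem:lin}
{\rm(i)} The operator $-\Delta$ with domain $\cD$ is self-adjoint in $L^2$ and has an orthonormal basis of smooth eigenfunctions. If $U\in\cD$ and $\Delta U\in H^k$, $k=0,1,2$, then $U\in H^{k+2}$ and
\begin{equation}\label{ell}
\|U\|_{H^{k+2}}\le C\bigl(\|\Delta U\|_{H^k}+\|U\|_{L^2}\bigr).
\end{equation}

{\rm(ii)} For $\sigma_0\in H^1$ and $f\in L^2(0,T;L^2)$, the problem $\sigma_t-\Delta\sigma=f$, $\partial_n\sigma=0$, $\sigma(0)=\sigma_0$ has exactly one solution with $\sigma\in C([0,T];H^1)\cap L^2(0,T;H^2)$ and $\sigma_t\in L^2(0,T;L^2)$.

{\rm(iii)} If $U\in L^2(0,T;H^3)$ and $U_t\in L^2(0,T;H^1)$, then $U\in C([0,T];H^2)$.
\end{lemma}

\begin{lemma}[Trace inequality and Gagliardo--Nirenberg inequality \cite{N}]\label{lem:gn}
For $1\le q<\infty$,
\[
\|f\|_{L^2(\partial\Omega)}^2\le C\|f\|_{L^2}\|f\|_{H^1},\qquad
\|f\|_{L^\infty}\le C\|f\|_{L^q}^{1-\theta}\|f\|_{W^{1,4}}^{\theta},\quad
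\frac1\theta=1+\frac{q(4-N)}{4N}.
\]
\end{lemma}

\section{Integral bound for the density}\label{sec:energy}

In this section and the next, $(\rho,u)$ is a strong solution on $[0,T]$. Its mass $\int\rho$ is constant. Define
\[
e(\rho)=\int_1^\rho\Pi(s)\,ds\ge0,\qquad
E(t)=\int\Bigl(\frac12\rho|v|^2+\frac12\rho|g|^2+e(\rho)\Bigr).
\]

\begin{proposition}\label{prop:energy}
For $0\le t\le T$,
\begin{equation}\label{energy}
E(t)+\frac34\int_0^t\!\!\int\rho|\nabla g|^2\,ds\le E(0).
\end{equation}
\end{proposition}

\begin{proof}
For $w,z\in\cS$, Lemma~\ref{lem:bc}(i) gives
\[
B(w,z):=-\int\dv(\rho\nabla w)\cdot z
=\int\rho\nabla w:\nabla z+\int_{\partial\Omega}\rho\,\kappa w\cdot z\,dS .
\]
Thus $B$ is symmetric, and $B(w,w)\ge\int\rho|\nabla w|^2$ because $\kappa\ge0$. The other integrations by parts below have no boundary terms, since $u\cdot n=\partial_n\rho=0$.

The equation for $v$ can be written as $\rho(v_t+u\cdot\nabla v)=\dv(\rho\nabla v)-\nabla P$. With $\rho_t=-\dv(\rho u)$, we obtain
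\[
\frac d{dt}\int\frac12\rho|v|^2=-B(v,v)-\int\nabla P\cdot v,\qquad
\frac d{dt}\int e(\rho)=\int\nabla P\cdot u .
\]
Next let $Q=\Delta\rho/\rho-\frac12|g|^2=\dv g+\frac12|g|^2$. Since $g$ is a gradient, $\rho\nabla Q=\dv(\rho\nabla g)$. Using $g_t=\nabla(\rho_t/\rho)$, we find
\[
\frac d{dt}\int\frac12\rho|g|^2=-\int\rho_tQ=-\int\rho u\cdot\nabla Q=B(g,u).
\]
Add the three identities and substitute $u=v-g$:
\[
E'=-B\Bigl(v-\frac g2,\,v-\frac g2\Bigr)-\frac34B(g,g)-\int\rho a|g|^2
\le-\frac34\int\rho|\nabla g|^2 .\qedhere
\]
\end{proof}

The following consequence is all that we need from the energy.

\begin{proposition}\label{prop:int}
There is a constant $C_1$, depending only on $\Omega$, $\gamma$, $E(0)$ and $\int\rho_0$, such that
\begin{equation}\label{inta}
\int_0^T\bigl(1+\|a\|_{L^\infty}\bigr)\,dt\le C_1(1+T).
\end{equation}
\end{proposition}

\begin{proof}
Since $\rho g=\nabla\rho$ and $g\cdot n=0$,
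\[
\int\rho|g|^4=-\int\rho\dv(|g|^2g)\le4\int\rho|g|^2|\nabla g| .
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{quartic}
256\int|\nabla\rho^{1/4}|^4=\int\rho|g|^4\le16\int\rho|\nabla g|^2 .
\end{equation}
Also $\rho^\gamma=(\gamma-1)e(\rho)+1+\gamma(\rho-1)$. Hence \eqref{energy} and conservation of mass give
\[
\sup_{0\le t\le T}\|\rho^{1/4}\|_{L^{4\gamma}}\le C,\qquad
\int_0^T\|\rho^{1/4}\|_{W^{1,4}}^4\,dt\le C(1+T).
\]
Apply Lemma~\ref{lem:gn} to $\rho^{1/4}$ with $q=4\gamma$, and raise the result to the power $4/\theta$. This gives
\[
\int_0^T\|\rho\|_{L^\infty}^{1/\theta}\,dt\le C(1+T),\qquad
\frac1\theta=\begin{cases}1+\gamma,&N=2,\\ 1+\gamma/3,&N=3.\end{cases}
\]
Under \eqref{range} we have $0\le\gamma-1\le1/\theta$, and \eqref{inta} follows.
\end{proof}

\section{Upper and positive lower bounds for the density}\label{sec:point}

We begin with the two applications of the maximum principle. Recall that $Z=\frac12|v|^2+\Pi(\rho)$.

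\begin{lemma}\label{lem:two}
Let $I=[t_0,t_1]\subset[0,T]$ and $M=\max_{\overline\Omega\times I}(|v|^2+a)$. Then, on $\overline\Omega\times I$,
\begin{align}
Z&\le\|Z(t_0)\|_{L^\infty}+M\int_I\|a\|_{L^\infty}\,dt,\label{upper}\\
-\phi&\le\|\phi(t_0)\|_{L^\infty}+\frac14+4M|I| .\label{lower}
\end{align}
\end{lemma}

\begin{proof}
The number $M$ is finite and positive. Put $W=|v|^2/(4M)-\phi$. By Lemma~\ref{lem:equiv}, $Z$ and $W$ have the regularity required in Lemma~\ref{lem:max}. On the boundary, $\partial_n\rho=0$ and $\partial_n|v|^2=-2\kappa v\cdot v\le0$, so $\partial_nZ\le0$ and $\partial_nW\le0$. The drifts below are bounded because $v,g\in C(I;H^2)$; their size does not affect the conclusion of Lemma~\ref{lem:max}.

By \eqref{Leq} and the chain rule,
\begin{equation}\label{chain}
\cL\frac{|v|^2}{2}=-|\nabla v|^2-av\cdot g,\qquad
\cL\Pi=a\,\cL\phi-(\gamma-1)a|g|^2=-a\dv v-\gamma a|g|^2 .
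\end{equation}
Add these identities, use $|\dv v|\le\sqrt3\,|\nabla v|$, and complete two squares:
\[
\cL Z=-\bigl(|\nabla v|^2+a\dv v\bigr)-a\bigl(\gamma|g|^2+v\cdot g\bigr)
\le\frac34a^2+\frac{a|v|^2}{4\gamma}\le M\|a\|_{L^\infty}.
\]
Lemma~\ref{lem:max} gives \eqref{upper}.

For $W$, equations \eqref{Leq} and \eqref{chain} give
\[
\cL W=-\frac{|\nabla v|^2}{2M}+\dv v+|g|^2-\frac{av}{2M}\cdot g .
\]
Let $\eta=g+\nabla W=\nabla|v|^2/(4M)$. Since $|v|^2\le M$ and $a\le M$, we have $|\eta|\le|\nabla v|/(2\sqrt M)$ and $|av|/(2M)\le\sqrt M/2$. Therefore
\begin{align*}
|g|^2&=|\eta|^2-2g\cdot\nabla W-|\nabla W|^2\le\frac{|\nabla v|^2}{4M}-2g\cdot\nabla W,\\
-\frac{av}{2M}\cdot g&=-\frac{av}{2M}\cdot\eta+\frac{av}{2M}\cdot\nabla W
\le\frac{|\nabla v|}{4}+\frac{av}{2M}\cdot\nabla W .
\end{align*}
As $\sqrt3+\frac14<2$, we conclude that
\[
\cL W+\Bigl(2g-\frac{av}{2M}\Bigr)\cdot\nabla W\le2|\nabla v|-\frac{|\nabla v|^2}{4M}\le4M .
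\]
Lemma~\ref{lem:max} and the inequalities $-\phi\le W\le\frac14-\phi$ give \eqref{lower}.
\end{proof}

Both estimates are linear in $M$, which allows us to close them together.

\begin{proposition}\label{prop:point}
Suppose that $\int_0^T(1+\|a\|_{L^\infty})\,dt\le\Lambda$. Then
\[
|v|+|\log\rho|\le C_2\qquad\text{on }\overline\Omega\times[0,T],
\]
where $C_2$ depends only on $\gamma$, $\Lambda$ and an upper bound for $\|v(0)\|_{L^\infty}+\|\log\rho_0\|_{L^\infty}$.
\end{proposition}

\begin{proof}
Divide $[0,T]$ into at most $1+16\gamma\Lambda$ consecutive intervals $I=[t_0,t_1]$ such that
\[
\int_I\bigl(1+\|a\|_{L^\infty}\bigr)\,dt\le\frac1{16\gamma}.
\]
It suffices to bound $|v|+|\phi|$ on each $I$ in terms of $\gamma$ and a bound at time $t_0$. By \eqref{Pi},
\[
|v|^2+a=\gamma+|v|^2+(\gamma+1)\Pi-2\Pi\le\gamma+(\gamma+1)Z-2\gamma\phi .
\]
Insert \eqref{upper} and \eqref{lower}, and take the maximum over $\overline\Omega\times I$. This yields
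\[
M\le C_0+8\gamma M\int_I\bigl(1+\|a\|_{L^\infty}\bigr)\,dt\le C_0+\frac M2,
\]
where $C_0=\frac32\gamma+(\gamma+1)\|Z(t_0)\|_{L^\infty}+2\gamma\|\phi(t_0)\|_{L^\infty}$. Thus $M\le2C_0$, which bounds $v$. Now \eqref{lower} bounds $\phi$ from below. Since $\gamma\phi\le\Pi\le Z$, estimate \eqref{upper} bounds it from above.
\end{proof}

\section{High-order estimates}\label{sec:high}

We first solve \eqref{euler} with a compactly supported flux in place of $F$.

\begin{proposition}\label{prop:trunc}
Let $G\in C_c^\infty(\R^{1+N};\R^{(1+N)\times N})$, $U_0\in\cD$ and $T>0$. Then
\begin{equation}\label{trunc}
U_t-\Delta U+\dv G(U)=0,\qquad U(0)=U_0,
\end{equation}
has exactly one solution in $X_T$.
\end{proposition}

\begin{proof}
Let $\ell$ be the Lipschitz constant of $G$. Suppose that $Y\in\cD$, and that $R\in H^2$ is a matrix field with $|R|\le\ell|Y|$ on $\overline\Omega$. Integrate by parts, and use Lemma~\ref{lem:bc}(i), $\kappa\ge0$ and the trace inequality:
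\begin{equation}\label{coercive}
\begin{aligned}
\int(\Delta Y-\dv R)\cdot Y
&\le-\|\nabla Y\|_{L^2}^2+\ell\|Y\|_{L^2}\|\nabla Y\|_{L^2}+\ell\|Y\|_{L^2(\partial\Omega)}^2\\
&\le-\frac12\|\nabla Y\|_{L^2}^2+C\|Y\|_{L^2}^2 .
\end{aligned}
\end{equation}
If $U$ and $\widetilde U$ are two solutions, take $Y=U-\widetilde U$ and $R=G(U)-G(\widetilde U)$. Then
\begin{equation}\label{gronwall}
\frac d{dt}\|Y\|_{L^2}^2+\|\nabla Y\|_{L^2}^2\le C\|Y\|_{L^2}^2,
\end{equation}
which proves uniqueness.

For existence, let $\mathcal P_j$ be the orthogonal projection onto the first $j$ eigenfunctions in Lemma~\ref{lem:lin}(i). In its range, solve
\begin{equation}\label{galerkin}
U^j_t-\Delta U^j+\mathcal P_j\dv G(U^j)=0,\qquad U^j(0)=\mathcal P_jU_0 .
\end{equation}
Since $|\dv G(U^j)|\le C|\nabla U^j|$, this is a smooth system of ordinary differential equations with linear growth, so its solution is global. The projection $\mathcal P_j$ commutes with $\Delta$ on $\cD$. Hence \eqref{ell} bounds $U^j(0)$ in $H^2$, and \eqref{galerkin} bounds $U^j_t(0)$ in $L^2$, uniformly in $j$.

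Differentiate \eqref{galerkin} in time and test with $Y=U^j_t$. By \eqref{coercive} with $R=G'(U^j)Y$, this $Y$ also satisfies \eqref{gronwall}. Thus $U^j_t$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. Integration in time bounds $U^j$ in $L^\infty(0,T;H^1)$, and then \eqref{galerkin} and \eqref{ell} bound it in $L^\infty(0,T;\cD)$.

By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];H^1)$ to a function $U$ with the same bounds. Along it, $\dv G(U^j)$ converges weakly to $\dv G(U)$ in $L^2(0,T;L^2)$, so $U$ solves \eqref{trunc}. Since $H^2\subset W^{1,4}$, we have $G(U)\in L^\infty(0,T;H^2)$, and so $\Delta U=U_t+\dv G(U)\in L^2(0,T;H^1)$. Lemma~\ref{lem:lin}(i) and (iii) now give $U\in L^2(0,T;H^3)\cap C([0,T];\cD)$.
\end{proof}

The density gains one more derivative because its equation is linear in $U$.

\begin{proposition}\label{prop:rho}
If $(\rho,m)\in X_T$ satisfies $\rho_t-\Delta\rho=-\dv m$, with initial value $(\rho_0,m_0)\in H^3\times H^2$, then $\rho$ satisfies \eqref{regrho}.
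\end{proposition}

\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:lin}(ii) with
\[
f=-\dv m_t\in L^2(0,T;L^2),\qquad \sigma_0=\Delta\rho_0-\dv m_0\in H^1 .
\]
The function $\rho_0+\int_0^t\sigma\,ds$ solves the same Neumann problem as $\rho$, so the two are equal. Hence $\rho_t=\sigma\in C([0,T];H^1)\cap L^2(0,T;H^2)$. Then $\Delta\rho=\rho_t+\dv m$ lies in this space as well, and \eqref{ell}, applied to $(\rho,0)$, gives \eqref{regrho}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Fix $T>0$, and let $\mathcal O=(0,\infty)\times\R^N$, the set on which $F$ is smooth. Apply Propositions~\ref{prop:int} and~\ref{prop:point} with $\Lambda=C_1(1+T)$. They provide a compact set $\mathcal K\subset\mathcal O$ that contains the values of $U_0$, and the values of $(\rho,m)$ for any strong solution on any interval $[0,T']$ with $T'\le T$. This set depends only on the quantities listed in the theorem.

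Choose an open set $\mathcal V$ with $\mathcal K\subset\mathcal V\Subset\mathcal O$, and a flux $G\in C_c^\infty$ equal to $F$ on $\mathcal V$. Let $U\in X_T$ be the solution from Proposition~\ref{prop:trunc}. It is continuous on $\overline\Omega\times[0,T]$. On any interval $[0,T']$ on which it takes values in $\mathcal V$, it solves \eqref{euler}. By Proposition~\ref{prop:rho} and Lemma~\ref{lem:equiv}, the pair $\rho$, $u=(m-\nabla\rho)/\rho$ is then a strong solution on $[0,T']$, and so $U$ in fact takes values in $\mathcal K$ there.

Suppose that $U$ leaves $\mathcal V$, and let $T_1\in(0,T]$ be the first time at which $U(x,T_1)\notin\mathcal V$ for some $x\in\overline\Omega$. Then $U(x,t)\in\mathcal K$ for all $t<T_1$, and continuity gives $U(x,T_1)\in\mathcal K\subset\mathcal V$, a contradiction. Hence $(\rho,u)$ is a strong solution on $[0,T]$, and it satisfies \eqref{bounds}.

Given two strong solutions on $[0,T]$, the corresponding functions $U$ lie in $X_T$ and take their values in a common compact subset of $\mathcal O$. They therefore solve \eqref{trunc} for one and the same $G$, and they coincide by Proposition~\ref{prop:trunc}. In particular, the solutions constructed for different $T$ agree on their common intervals and define a solution on $[0,\infty)$. \qed

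\end{document}
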